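\documentclass[onecolumn, 11pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathcal{C}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\epsilon}{\varepsilon}

\title{Codes for the Z-channel above the Plotkin point:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polyanskii and Zhang proved that, for every $L\ge2$, the maximum size of an $(L-1)$-list-decodable code for the adversarial Z-channel at distance $\epsilon$ above the Plotkin point is $\Theta_L(\epsilon^{-3/2})$. We give a short, self-contained proof of this theorem. For the upper bound, we sort the codewords by weight and follow a single angle, which increases at a steady rate and cannot increase by more than $\pi$. For the lower bound, we use an explicit product code, whose radius comes from one application of the chain rule. For unique decoding, the argument recovers the known constant in the lower bound and improves the constant in the upper bound.
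\end{abstract}

\section{Introduction}
The Z-channel carries binary words and makes errors of one kind only: it may turn a $1$ into a $0$. In the adversarial model, up to $\tau n$ such errors hit a word of length $n$. A code is $(L-1)$-list-decodable with radius $\tau$ if no $L$ of its codewords can be turned into the same received word. The case $L=2$ is unique decoding.

The size of such codes undergoes a transition at the \emph{Plotkin point}
\[
\tau_L\coloneqq\max_{0\le w\le1}(w-w^L)=p-p^L,\qquad p\coloneqq L^{-\frac1{L-1}}.
\]
Codes can be exponentially large in $n$ when $\tau<\tau_L$, while their size is bounded independently of $n$ when $\tau>\tau_L$ \cite{ZBJ,LLP}. Let $M_L(\epsilon)$ be the maximum size, over all lengths, of an $(L-1)$-list-decodable code with radius $\tau_L+\epsilon$. Polyanskii and Zhang \cite{PZ} showed that $M_L(\epsilon)=\Theta_L(\epsilon^{-3/2})$. The case $L=2$, where $\tau_2=1/4$, also appears in \cite{LP}, and its upper bound in \cite{LLP}. For the corresponding question with symmetric errors, see \cite{Plotkin,ABP,RYZ}.

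This paper gives a simpler proof of the theorem of Polyanskii and Zhang.

\section{Overview of our results and techniques}
We prove the following statement without using any earlier result on codes.

\begin{theorem}[Polyanskii--Zhang]\label{thm:main}
For every $L\ge2$, we have $M_L(\epsilon)=\Theta_L(\epsilon^{-3/2})$ as $\epsilon\to0$. The lower bound is attained by codes of length $\exp(O_L(\epsilon^{-3/2}))$.
\end{theorem}

Its two halves are Theorems~\ref{thm:upper} and~\ref{thm:lower} in Sec.~\ref{sec:list}. The ideas are as follows.
\begin{enumerate}
\item (Upper bound.) Sort the codewords by relative weight $w$, and give each the angle $\arctan((w-p)/\delta)$, where $\delta$ is of order $\sqrt\epsilon$. Plotkin's double count shows that this angle grows by $\Omega(\sqrt\epsilon)$ over every run of about $L^2/\epsilon$ codewords. There is therefore room for only $O(\epsilon^{-1/2})$ runs.

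\item (Construction.) A coordinate of the code is a tuple $(S_k)$, where $S_k$ is a $k$-subset of $\{1,\dots,m\}$ and $k$ ranges over $\Theta_L(\sqrt m)$ integers near $pm$. The codeword $(k,i)$ records whether $i\in S_k$. Given that the heaviest word of a list has a one, a second word has a one with probability at most $(k-1)/(m-1)$, which is slightly less than $k/m$. This saving lifts the radius $\Omega_L(1/m)$ above the Plotkin point.
\end{enumerate}
Sec.~\ref{sec:unique} deals with the numerical constants for $L=2$. It is not needed for Theorem~\ref{thm:main}.

\section{Relation to prior works}
The only earlier proof for general $L$ that we know of is the one in \cite{PZ}, whose statements we number as in the arXiv version. The present proof compares with it as follows.
\begin{enumerate}
\item Lemma~\ref{lem:plotkin} below is Plotkin's averaging argument \cite{Plotkin}. Versions of it for the Z-channel appear in \cite{LLP} and \cite[Theorem~8]{PZ}.

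\item The upper bound in \cite[Theorem~10]{PZ} lengthens subcodes to constant weight and treats small, moderate and large weights separately. The two outer ranges each require an induction on a recursion of the form $x\mapsto x^L+\tau_L+O_L(\epsilon)$. We meet the same recursion, but one inequality handles all weights, with no lengthening and no induction.

The arctangent is borrowed from dynamics, where it is the standard way to estimate the time that an iteration spends near an almost fixed point \cite{PM}. For $L=2$, the recursion is the one that produces $\pi$ at the cusp $1/4$ of the Mandelbrot set \cite{Klebanoff}.

\item The constant-weight codes underlying our construction come from \cite[Theorem~1]{ABP} and \cite[Theorem~7]{PZ}. The idea of combining $\Theta_L(\epsilon^{-1/2})$ of them, with slightly different weights, is also due to \cite{PZ}. There the codes are repeated and randomly permuted. The analysis then needs a coupling and concentration lemma, a union bound, and an expansion covering every way in which a list can be split among the codes \cite[Lemma~11 and Theorem~12]{PZ}. The constant for $L=2$ comes from a separate entropy computation \cite[Theorem~5]{PZ}. We take the Cartesian product of the coordinate sets instead. Independence is then exact, all these steps disappear, and the length is no larger.
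\end{enumerate}

\section{Preliminaries}
We write $[m]=\{1,\dots,m\}$, and $\binom{[m]}k$ for the family of its $k$-subsets. The \emph{weight} $w(\x)$ of $\x\in\{0,1\}^n$ is the fraction of its coordinates that equal $1$. For a list $\L$ of words, $\mu(\L)$ is the fraction of coordinates at which every word of $\L$ equals $1$.

The cheapest way for the channel to turn all words of $\L$ into the same word is to keep their common ones and zero out everything else. The fraction of errors that this requires is the \emph{radius}
\[
\rho(\L)\coloneqq\max_{\x\in\L}w(\x)-\mu(\L).
\]

\begin{definition}
A code $\C\subseteq\{0,1\}^n$ is \emph{$(L-1)$-list-decodable with radius $\tau$} if $\rho(\L)>\tau$ for every list $\L$ of $L$ distinct codewords.
\end{definition}

\begin{remark}
The way in which $\tau n$ is rounded does not matter. Our upper bounds use only $\rho(\L)\ge\tau$, and our construction achieves $\rho(\L)\ge\tau+1/n$.
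\end{remark}

Both halves of the proof use the fact that $w-w^L$ is quadratic near its maximum.

\begin{lemma}\label{lem:quad}
For $0\le w\le1$,
\[
(w-p)^2\le\tau_L-(w-w^L)\le\binom L2(w-p)^2.
\]
\end{lemma}
\begin{proof}
Differentiate $(w^L-y^L)/(w-y)=\sum_{j=0}^{L-1}y^jw^{L-1-j}$ with respect to $y$ at $y=p$. Since $Lp^{L-1}=1$, this gives
\[
\tau_L-(w-w^L)=(w-p)^2\sum_{j=1}^{L-1}jp^{j-1}w^{L-1-j}.
\]
The sum is at most $\binom L2$. It is at least its last term $(1-1/L)/p$, which is at least $1$ because $(1-1/L)^{L-1}\ge1/L=p^{L-1}$ by Bernoulli's inequality.
\end{proof}

\section{List-decodable codes above the Plotkin point}\label{sec:list}

\subsection{Upper bound}
We first show that the weights of a large code cannot be too close together.

\begin{lemma}\label{lem:plotkin}
Let $\C$ be an $(L-1)$-list-decodable code with radius $\tau\ge0$. If $\C$ has $N$ codewords, all with weights in $[a,b]\subseteq[0,1]$, then
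\[
b-a^L\ge\tau\left(1-\frac1N\binom L2\right).
\]
\end{lemma}
\begin{proof}
Form a list $\L$ by drawing $L$ codewords uniformly and independently. Let $f_j$ be the fraction of codewords with a one at coordinate $j$. The average of the $f_j$ is the average weight, so by convexity
\[
\E\,\mu(\L)=\frac1n\sum_{j=1}^nf_j^L\ge\Bigl(\frac1n\sum_{j=1}^nf_j\Bigr)^L\ge a^L.
\]
On the other hand, $\mu(\L)\le b$ always holds, and $\mu(\L)\le b-\tau$ when the $L$ draws are distinct. They are distinct with probability at least $1-\binom L2/N$.
\end{proof}

The next lemma turns gaps between weights into a bound on the number of codewords.

\begin{lemma}\label{lem:angle}
Let $u_1\le\dots\le u_M$ be real numbers, let $m$ be a positive integer, and let $\delta,\lambda>0$. Suppose that
\begin{equation}\label{eq:step}
uv+\delta^2\le\lambda(v-u)
\end{equation}
for $(u,v)=(u_i,u_{i+m})$ and every $i\in[M-m]$. Then $M\le m(1+\pi+\pi\lambda/\delta)$.
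\end{lemma}
\begin{proof}
Put $\theta_i\coloneqq\arctan(u_i/\delta)\in(-\pi/2,\pi/2)$. Condition~\eqref{eq:step} excludes $u=v$, so $\theta_{i+m}-\theta_i\in(0,\pi)$, and
\[
\cot(\theta_{i+m}-\theta_i)=\frac{uv+\delta^2}{\delta(v-u)}\le\frac\lambda\delta.
\]
Thus $\theta_1,\theta_{1+m},\theta_{1+2m},\dots$ increases by at least $\alpha\coloneqq\arctan(\delta/\lambda)$ at each step. It has at most $1+\pi/\alpha$ terms, so $M\le m(1+\pi/\alpha)$. Finally, $1/\alpha\le1+\lambda/\delta$ because $\arctan y\ge y/(1+y)$ for $y\ge0$.
\end{proof}

\begin{theorem}\label{thm:upper}
For $L\ge2$ and $0<\epsilon\le1-\tau_L$, we have $M_L(\epsilon)\le14L^2\epsilon^{-3/2}$.
\end{theorem}
\begin{proof}
Consider an $(L-1)$-list-decodable code with radius $\tau_L+\epsilon\le1$ and weights $w_1\le\dots\le w_M$. Set
\[
m\coloneqq\lfloor L^2/\epsilon\rfloor,\qquad\delta\coloneqq\sqrt{\epsilon/2},\qquad u_i\coloneqq w_i-p.
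\]
Fix $i\in[M-m]$ and write $(u,v)=(u_i,u_{i+m})$. Since $\binom L2/(m+1)\le\epsilon/2$, Lemma~\ref{lem:plotkin} applied to the codewords $i,\dots,i+m$ gives $w_{i+m}\ge w_i^L+\tau_L+\delta^2$. Subtracting $w_i$ and using Lemma~\ref{lem:quad}, we get
\[
v-u\ge u^2+\delta^2.
\]
As $u\le1$, it follows that
\[
uv+\delta^2=(u^2+\delta^2)+u(v-u)\le2(v-u).
\]
Lemma~\ref{lem:angle} with $\lambda=2$ now yields $M\le\frac{L^2}\epsilon\bigl(1+\pi+2\pi\sqrt{2/\epsilon}\bigr)\le14L^2\epsilon^{-3/2}$.
\end{proof}

\subsection{Construction}
Define the positive constants
\[
\gamma\coloneqq p^{L-1}(1-p),\qquad c_L\coloneqq\frac{3\sqrt3}8\,\gamma^2\binom L2^{-1/2}.
\]

\begin{theorem}\label{thm:lower}
Fix $L\ge2$. As $\epsilon\to0$, there is an $(L-1)$-list-decodable code with radius $\tau_L+\epsilon$, size $(c_L-o(1))\epsilon^{-3/2}$ and length $\exp(O_L(\epsilon^{-3/2}))$.
\end{theorem}
\begin{proof}
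Fix $\beta\in(0,1/3)$ and set
\[
m\coloneqq\left\lfloor\frac{3\gamma}{4\epsilon}\right\rfloor,\qquad
J\coloneqq\left\{k\in\mathbb Z:\binom L2\Bigl(\frac km-p\Bigr)^2\le\beta\epsilon\right\}.
\]
Then $k/m\to p$ uniformly over $k\in J$. In particular, $L\le k<m$ for small $\epsilon$.

\textbf{The code.} The coordinates are all tuples $(S_j)_{j\in J}$ with $S_j\in\binom{[m]}j$. For $k\in J$ and $i\in[m]$, the codeword $\x_{k,i}$ has a one at exactly those coordinates for which $i\in S_k$. These words are distinct, and $\x_{k,i}$ has weight $k/m$. The size $M$ and the length $n$ satisfy
\begin{equation}\label{eq:size}
M=m|J|=(1+o(1))\,\frac98\,\gamma^2\sqrt\beta\binom L2^{-1/2}\epsilon^{-3/2},\qquad 2^{|J|}\le n\le2^M.
\end{equation}

\textbf{The radius.} Let $\L$ consist of distinct codewords $\x_{k_1,i_1},\dots,\x_{k_L,i_L}$, with the heaviest listed first. Put $k\coloneqq k_1$ and $w\coloneqq k/m$. At a uniformly random coordinate, the sets $S_j$ are uniform and independent, and $\mu(\L)$ is the probability that all $L$ events $i_s\in S_{k_s}$ occur. Given the first $s-1$ of these events, the $s$th has probability
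\[
\frac{k_s-r}{m-r}\le w,\qquad\text{where }r\coloneqq|\{t<s:k_t=k_s\}|.
\]
For $s=2$ we can say more. The probability equals $\frac{k-1}{m-1}$ if $k_2=k$, and is at most $\frac{k-1}m$ if $k_2<k$. The chain rule therefore gives
\[
\mu(\L)\le w^{L-1}\,\frac{k-1}{m-1}=w^L-\frac{w^{L-1}(1-w)}{m-1}.
\]
By Lemma~\ref{lem:quad} and the choice of $J$ and $m$, uniformly over all lists,
\[
\rho(\L)\ge w-w^L+\frac{w^{L-1}(1-w)}{m-1}\ge\tau_L-\beta\epsilon+\Bigl(\frac43-o(1)\Bigr)\epsilon.
\]
Since $\beta<1/3$ and $1/n\le2^{-|J|}=o(\epsilon)$, this exceeds $\tau_L+\epsilon+1/n$ for small $\epsilon$.

Any fixed $\beta$ thus gives a code of size $\Theta_L(\epsilon^{-3/2})$. Letting $\beta$ tend to $1/3$ slowly enough in~\eqref{eq:size} gives the constant $c_L$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\section{Uniquely-decodable codes above the Plotkin point}\label{sec:unique}
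For $L=2$, explicit constants are given in \cite[Theorems~4 and~5]{PZ}:
\[
\Bigl(\frac{3\sqrt3}{128}-o(1)\Bigr)\epsilon^{-3/2}\le M_2(\epsilon)\le\frac{1+3\sqrt\epsilon+4\epsilon}{\epsilon^{3/2}}+14,
\]
the upper bound being for $\epsilon\le1/12$. In \cite{LLP}, the upper bound has leading constant $1/\sqrt3\approx0.577$.

The lower bound is the case $L=2$ of Theorem~\ref{thm:lower}, since then $\gamma=1/4$ and $c_2=3\sqrt3/128$. Both upper bounds are improved by combining Lemma~\ref{lem:angle} with the lengthening device of \cite{PZ,LLP}.

\begin{theorem}\label{thm:unique}
For $0<\epsilon\le3/4$,
\[
M_2(\epsilon)\le\frac{0.52+1.6\sqrt\epsilon+2.1\epsilon}{\epsilon^{3/2}}+7.
\]
\end{theorem}
\begin{proof}
Consider a uniquely-decodable code of length $n$ with radius $\tau=1/4+\epsilon$ and weights $w_1\le\dots\le w_M$. Set $m\coloneqq\lfloor3\tau/(2\epsilon)\rfloor$ and $\delta\coloneqq\sqrt{\epsilon/3}$, so that $\tau\bigl(1-\frac1{m+1}\bigr)\ge\frac14+\delta^2$.

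Fix $i\in[M-m]$ and write $a=w_i$, $b=w_{i+m}$ and $d=b-a$. Append $dn$ coordinates to the codewords $i,\dots,i+m$ so that each has exactly $bn$ ones. This cannot reduce the number of errors needed to confuse two words. The new code therefore has radius $\tau/(1+d)$ and constant weight $b/(1+d)$. Applying Lemma~\ref{lem:plotkin} to it and multiplying by $(1+d)^2$, we get
\[
b(1-a)\ge\Bigl(\frac14+\delta^2\Bigr)(1+d)\ge\frac14+\frac d4+\delta^2.
\]
With $u=a-1/2$ and $v=b-1/2$, the left side equals $1/4+d/2-uv$. Hence $uv+\delta^2\le(v-u)/4$, and Lemma~\ref{lem:angle} with $\lambda=1/4$ gives
\[
M\le\Bigl(\frac3{8\epsilon}+\frac32\Bigr)\Bigl(1+\pi+\frac{\sqrt3\,\pi}{4\sqrt\epsilon}\Bigr).
\]
Expanding the product proves the claim.
\end{proof}

\section{Open problems}
\begin{enumerate}
\item The leading constant, asked for in \cite{PZ}, is not determined here. For $L=2$, the bounds above place $\epsilon^{3/2}M_2(\epsilon)$ between $0.04$ and $0.52$ for all small $\epsilon$.
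\item Polyanskii and Zhang conjecture that the largest codes of length $n$ with radius exactly $\tau_L$ have size $\Theta_L(n^{3/2})$. The product code is far too long to give the lower bound in this conjecture.
\end{enumerate}

\end{document}
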